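\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pt}{pt}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\QQ{\mathbb{Q}}
\def\ft{\mathfrak{t}}
\def\fm{\mathfrak{m}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cS{\mathcal{S}}
\def\bS{\mathbb{S}}
\def\ol{\overline}

\begin{document}
\title[Gamma conjecture I via log-convexity]{Gamma conjecture I for flag varieties\\ via log-convexity}
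\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chow's theorem that every flag variety satisfies Gamma conjecture I. At a torus fixed point, the equivariant $J$-function is log-convex in the equivariant parameters, and it asymptotically satisfies the functional equations of a product of gamma functions. The Bohr--Mollerup argument then determines its normalized limit. No mirror symmetry is used.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}
\subsection{Main results}
Let $X$ be a Fano manifold. Its \textit{Gamma class} is $\widehat{\Gamma}_X:=\prod_i\Gamma(1+\delta_i)$, the product running over the Chern roots of $TX$. Galkin, Golyshev and Iritani predicted that this class can be read off from the growth of Givental's $J$-function $J_X(s)$ along the anti-canonical line.

\begin{conjecture}[Gamma conjecture I \cite{GGI}]\label{conj}
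In $H^{\bullet}(X)$,
\[ \frac{J_X(s)}{\langle[\pt],J_X(s)\rangle}\longrightarrow\widehat{\Gamma}_X\qquad\text{as } s\to+\infty \text{ along }\RR_{>0}.\]
\end{conjecture}

The known cases include type A Grassmannians \cite{GGI}, Fano threefolds of Picard rank one \cite{GZ} and del Pezzo surfaces \cite{HKLY}, while some toric Fano manifolds are counterexamples \cite{counter}. See \cite{HKLS} for a recent account. Our purpose is to give a simpler proof of the following result.

\begin{theorem}[Chow \cite{Chow}]\label{main}
Let $G$ be a simple complex algebraic group and $P$ any parabolic subgroup. Then $X=G/P$ satisfies Conjecture \ref{conj}.
\end{theorem}

The proof in \cite{Chow}, the only earlier one known to us, follows the mirror-symmetric approach of Galkin and Iritani \cite{GI}. It uses the $D$-module mirror theorem for $G/P$, geometric crystals, and a total positivity theorem of Lam and Rietsch that passes through the homology of the affine Grassmannian. It also identifies the cycle mirror to $\widehat{\Gamma}_X$, a separate statement that we neither use nor reprove.

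Apart from the quantum differential equation, we need two facts from Gromov--Witten theory: the equivariant quantum Chevalley formula (Theorem \ref{chevalley}), and the existence of shift operators (Theorem \ref{shift}). The second holds for any smooth projective variety with a torus action, including the counterexamples above. We need neither the Perron--Frobenius theorem nor the asymptotic theory of irregular singularities.

We deduce Theorem \ref{main} from a statement about one scalar function. Let $T\subseteq P$ be a maximal torus with Lie algebra $\ft$, and let $\Phi$ be the set of $T$-weights of the tangent space at the base point $o\in G/P$. Let $F(s,h)$, $h\in\ft$, be the restriction of the $T$-equivariant $J$-function to $o$ (Definition \ref{gdef}).

\begin{theorem}\label{scalar}
Uniformly for $h$ in a neighbourhood of $0\in\ft$,
\[ \lim_{s\to+\infty}\frac{F(s,h)}{F(s,0)}=\Gamma_o(h):=\prod_{\alpha\in\Phi}\Gamma(1+\alpha(h)).\]
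\end{theorem}

\subsection{Outline of proof}
By the Bohr--Mollerup theorem \cite{Artin}, the gamma function is determined up to a scalar by its log-convexity and its functional equation. We look for the same two properties in $F(s,-)$.

\medskip
\noindent\underline{\textit{Step (1)}}\ \ The Chevalley formula expresses $F$ as a series whose terms are visibly log-convex in $h$. It also shows that $F$, which is one component of a solution $g$ of the quantum differential equation, bounds the other components up to a constant.

\medskip
\noindent\underline{\textit{Step (2)}}\ \ A shift operator expresses $F(s,h+\xi)$ in terms of $g(s,h)$. For $\xi$ in twice the coroot lattice, Weyl group symmetry forces its non-equivariant limit to be the identity. Together with Step (1), this gives
\[ \frac{F(s,h+\xi)}{F(s,h)}=\frac{\Gamma_o(h+\xi)}{\Gamma_o(h)}+O(s^{-1}).\]

\medskip
\noindent\underline{\textit{Step (3)}}\ \ The Bohr--Mollerup argument gives Theorem \ref{scalar}, and taking Taylor coefficients at $h=0$ gives Theorem \ref{main}.

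\begin{remark}
For $X=\mathbb{P}^1$ and $\nu=\alpha(h)$, we have $F(s,h)=\Gamma(1+\nu)I_{\nu}(2s)$, where $I_\nu$ is the modified Bessel function. Theorem \ref{scalar} says that $I_\nu(2s)/I_0(2s)\to1$, and Step (2) comes from the recurrence $I_{\nu+2}(2s)=I_{\nu}(2s)-\frac{\nu+1}{s}I_{\nu+1}(2s)$.
\end{remark}

\begin{remark}
Several ideas below come from earlier work. Working equivariantly and using the group action to reduce to one fixed point is part of Chow's proof \cite{Chow}. The non-negativity of quantum multiplication in the Schubert basis was exploited by Rietsch \cite{Rietsch}, and by Cheong and Li \cite{CL} in their proof of Property $\mathcal{O}$. Braverman \cite{Braverman} studied $F$ as a generating function of equivariant volumes. Shift operators originate in \cite{OP,BMO,MO}. Their compatibility with the equivariant Gamma class was observed by Iritani \cite[Section 3.5]{Iritani}; see \cite{TV} for related results in type A. What we add is the combination of these difference equations with log-convexity.
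\end{remark}

\subsection{Organization of paper}
Section \ref{sec-notation} fixes notation, and Section \ref{sec-amodel} states the results we quote from Gromov--Witten theory. Steps (1), (2) and (3) occupy Sections \ref{sec-pos}, \ref{sec-fe} and \ref{sec-final} respectively.

\section{Notation}\label{sec-notation}
Choose opposite Borel subgroups $B$ and $B^-$ with $B\cap B^-=T$ and $B^-\subseteq P$. The roots of $B$ are called positive, so that \textit{$\Phi$ consists of positive roots}. Let $\alpha_1,\ldots,\alpha_r$ be the simple roots, $Q^\vee\subset\ft$ the coroot lattice, and $\ft_\QQ$, $\ft_\RR$ its rational and real spans. Let $W$ and $W_P$ be the Weyl groups of $G$ and $P$. We write $\ell$ for the length function, $e\in W$ for the identity, and $W^P$ for the set of shortest representatives of $W/W_P$.

The $T$-fixed points of $X=G/P$ are the points $vo$ with $v\in W^P$. For a fixed point $x$, let $\Phi_x$ be the set of weights of $T_xX$ and $\kappa_x$ their sum. Put $\kappa:=\kappa_o$, so that $\kappa_{vo}=v\kappa$. The weight $\kappa$ is dominant with stabilizer $W_P$. Hence, for $v\in W^P$, the weight $\kappa-v\kappa$ is a non-negative combination of simple roots, and it is zero only for $v=e$.

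Cohomology has complex coefficients, and its degrees are halved. We identify $H_T^\bullet(\pt)$ with the ring $\CC[\ft]$ of polynomials in $h\in\ft$, and write $a|_x$ for the restriction of a class $a$ to a fixed point $x$. For example, $c_1^T:=c_1^T(TX)$ satisfies $c_1^T|_x=\kappa_x$. The Schubert classes $\sigma_v:=[\ol{Bvo}]$, $v\in W^P$, form a $\CC[\ft]$-basis of $H_T^\bullet(X)$, with $\deg\sigma_v=\ell(v)$ and $\sigma_e=1$.

\section{A-model}\label{sec-amodel}
\subsection{Quantum Chevalley formula}
Let $\star$ be the small $T$-equivariant quantum product, in which curves of class $d$ are weighted by $s^{c_1(X)\cdot d}$.

\begin{theorem}[{\cite[Theorem 10.1]{FW}, \cite[Theorem 6.4]{Mihalcea}}]\label{chevalley}
There is a matrix $A=(A_{vu})_{v,u\in W^P}$ of non-negative integers such that
\[ c_1^T\star\sigma_v=(v\kappa)\,\sigma_v+\sum_{u\in W^P}A_{vu}\,s^{\ell(v)+1-\ell(u)}\sigma_u .\]
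Moreover, $A_{vu}>0$ if $u$ covers $v$ in the Bruhat order.
\end{theorem}

The cited formulas are stated for Schubert divisors. They give the form above because $c_1^T-\kappa$ is a combination of all the Schubert divisors with positive coefficients. The diagonal term $v\kappa$ is found by setting $s=0$ and restricting to $vo$.

\subsection{Fundamental solution}
Give $s$ and a further variable $\hslash$ degree one. Restriction to the fixed points defines an embedding
\[ \cH:=H_T^\bullet(X)[\hslash,s^{\pm1}]\ \subset\ \cK:=\bigoplus_{x\in X^T}\CC(h,\hslash)(\!(s)\!),\]
where $\CC(h,\hslash)$ is the field of rational functions on $\ft\times\CC$. An element of $\cK$ has \textit{degree $n$} if, for every $k$, its coefficients of $s^k$ are homogeneous of degree $n-k$.

\begin{definition}\label{Mdef}
For $a\in H_T^\bullet(X)$, put
\[ M(a):=a+\sum_{d\neq0}s^{c_1(X)\cdot d}\sum_{m\geqslant0}\hslash^{-m-1}\,(\ev_2)_*\big(\psi_2^m\cup\ev_1^*a\big).\]
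Here $d$ runs over effective curve classes, $\ev_1,\ev_2:\ol{\mathcal M}_{0,2}(X,d)\to X$ are the evaluation maps, and $\psi_2$ is the cotangent class at the second marking.
\end{definition}

We recall the standard properties of $M$; see \cite[Proposition 2.2 and Remark 2.3]{Iritani}. By localization, the sums over $m$ are expansions of rational functions, so $M(a)\in\cK$. As $M=\id+O(s)$, it extends to a $\CC(h,\hslash)(\!(s)\!)$-linear automorphism of $\cK$. It preserves degrees, because $\ev_2$ has relative dimension $c_1(X)\cdot d-1$. By the divisor equation, the quantum differential equation takes the form
\begin{equation}\label{qde}
\big(\hslash s\partial_s+c_1^T\cup\big)M(a)=M(c_1^T\star a),\qquad a\in H_T^\bullet(X).
\end{equation}

The $J$-function is the non-equivariant version of $s^{c_1^T}M(1)$ at $\hslash=1$:
\begin{equation}\label{Jdef}
J_X(s)=s^{c_1(X)}\Big(1+\sum_{d\ne0}s^{c_1(X)\cdot d}\sum_{m\geqslant0}(\ev_2)_*\psi_2^m\Big)\in H^\bullet(X).
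\end{equation}
The string equation turns this into the usual formula with one marked point.

\subsection{Shift operators}
\begin{definition}\label{shiftdef}
For $\xi\in Q^\vee$, define a $\CC(\!(s)\!)$-linear operator $\cS_\xi$ on $\cK$ by
\[ (\cS_\xi a)|_x(h,\hslash):=s^{\kappa_x(\xi)}\prod_{\alpha\in\Phi_x}\frac{\prod_{c\leqslant0}(\alpha(h)+c\hslash)}{\prod_{c\leqslant\alpha(\xi)}(\alpha(h)+c\hslash)}\cdot a|_x(h+\hslash\xi,\hslash),\]
where $c$ runs over integers and all but finitely many factors cancel. Put
\[ \bS_\xi:=M^{-1}\circ\cS_\xi\circ M.\]
\end{definition}

The formula shows that $\cS_\xi$ preserves degrees, that $\cS_0=\id$ and that $\cS_\xi\cS_\eta=\cS_{\xi+\eta}$. The same then holds for the operators $\bS_\xi$.

\begin{theorem}[{\cite[Definition 3.9, Remark 3.10 and Theorem 3.14]{Iritani}}]\label{shift}
The operator $\bS_\xi$ maps $H_T^\bullet(X)[\hslash]$ into $H_T^\bullet(X)[\hslash](\!(s)\!)$.
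\end{theorem}

Indeed, the cited theorem identifies $\bS_\xi$ with an operator that counts sections of the $X$-bundle over $\mathbb{P}^1$ attached to $-\xi$, and that operator is defined without localization. To match notation, take $k=-\xi$, $\tau=0$, $z=\hslash$ and $Q^d=s^{c_1(X)\cdot d}$ in \cite{Iritani}. The section given by a fixed point $x$ has normal bundle $\bigoplus_{\alpha\in\Phi_x}\mathcal{O}(\alpha(\xi))$. So the Novikov factor in \cite[Definition 3.13]{Iritani} is $s^{\kappa_x(\xi)}$ times a power of $s$ independent of $x$, which we have dropped.

A homogeneous element of $H_T^\bullet(X)[\hslash](\!(s)\!)$ involves only finitely many powers of $s$. Therefore $\bS_\xi(\cH)\subseteq\cH$.

\section{Positivity}\label{sec-pos}
\subsection{A series with log-convex terms}
\begin{definition}\label{gdef}
Define the column vector $g=(g_v)_{v\in W^P}$ and its component $F$ by
\[ g_v(s,h):=s^{\kappa(h)-\ell(v)}\,M(\sigma_v)|_o(h,1),\qquad F(s,h):=g_e(s,h).\]
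For now, each $g_v$ is $s^{\kappa(h)}$ times a formal Laurent series in $s$ over $\CC(h)$.
\end{definition}

Let $D(h)$ be the diagonal matrix with entries $D_v(h):=\ell(v)+(\kappa-v\kappa)(h)$. Take $a=\sigma_v$ in \eqref{qde}, restrict to $o$ and apply Theorem \ref{chevalley}. The result is
\begin{equation}\label{ode}
\partial_sg=\Big(A+\frac{\kappa(h)-D(h)}{s}\Big)g .
\end{equation}

\begin{lemma}\label{series}
Let $b_0$ be the coordinate vector indexed by $e$. Then
\begin{equation}\label{serieseq}
g(s,h)=\sum_{k\geqslant0}s^{\kappa(h)+k}\,b_k(h),\qquad b_k=(k+D)^{-1}A\,b_{k-1}\quad(k\geqslant1).
\end{equation}
\end{lemma}
\begin{proof}
Write $g=\sum_{k\in\mathbb{Z}}s^{\kappa(h)+k}b'_k$, where $b'_k=0$ for $k\ll0$. Equation \eqref{ode} says that $(k+D)b'_k=Ab'_{k-1}$. The entry $k+D_v$ is a non-zero element of $\CC(h)$ unless $(k,v)=(0,e)$. By induction, $b'_k=0$ for $k<0$, and $b'_0$ is a multiple of $b_0$. Since $M(1)=1+O(s)$, we have $b'_0=b_0$.
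\end{proof}

\begin{definition}
Put
\[ \Omega:=\{h\in\ft_\RR\mid\alpha_i(h)>-\epsilon\text{ for all }i\},\qquad\Omega_\CC:=\Omega+\sqrt{-1}\,\ft_\RR,\]
where $\epsilon>0$ is so small that the linear forms $\alpha$ ($\alpha\in\Phi$) and $\kappa-v\kappa$ ($v\in W^P$) all exceed $-\frac12$ on $\Omega$. This is possible because they are non-negative combinations of simple roots.
\end{definition}

The set $\Omega$ is open and convex, and contains the closed dominant chamber. The function $\Gamma_o$ is holomorphic on $\Omega_\CC$, and it is positive and log-convex on $\Omega$.

For $k\geqslant1$ and $h\in\Omega_\CC$, we have
\begin{equation}\label{denominators}
|k+D_v(h)|\geqslant k+D_v(\real h)\geqslant k/2 .
\end{equation}
Thus $\|b_k(h)\|\leqslant(2\|A\|)^k/k!$ in the supremum norm. From now on we regard $g$ as the sum of the series \eqref{serieseq}, which converges locally uniformly on $\RR_{>0}\times\Omega_\CC$. It is holomorphic in $h$ and solves \eqref{ode}.

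\begin{lemma}\label{convex}
Let $s>0$.
\begin{enumerate}
\item For $h\in\Omega$, we have $F(s,h)>0$ and $g_v(s,h)\geqslant0$ for all $v$.
\item For $h\in\Omega_\CC$, we have $|F(s,h)|\leqslant F(s,\real h)$.
\item The function $\log F(s,-)$ is convex on $\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{series}, each $g_v$ is a sum of non-negative constant multiples of the functions
\[ \frac{s^{\kappa(h)+k}}{(1+D_{v_1}(h))\cdots(k+D_{v_k}(h))},\qquad k\geqslant0,\quad v_1,\ldots,v_k\in W^P,\]
and $F$ contains the term $s^{\kappa(h)}$. With \eqref{denominators}, this proves (1) and (2). Each of these functions is log-convex on $\Omega$, because $\kappa$ is linear and the factors of the denominator are positive and affine. Sums of log-convex functions are log-convex by H\"older's inequality, which proves (3).
\end{proof}

\subsection{Comparison of components}
\begin{lemma}\label{harnack}
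For fixed $h\in\Omega$ and $v\in W^P$, we have $g_v(s,h)=O(F(s,h))$ as $s\to+\infty$.
\end{lemma}
\begin{proof}
We omit $h$ from the notation and compare vectors entry by entry. Put $c:=\max_u|\kappa(h)-D_u(h)|$ and let $s\geqslant1$. Since $g\geqslant0$, equation \eqref{ode} gives
\[ (A-c)g\leqslant\partial_sg\leqslant(A+c)g .\]
For $t\in[0,1]$, the matrices $\exp((1-t)(A\pm c))$ have non-negative entries. Differentiating in $t$, we see that $\exp((1-t)(A\pm c))\,g(s+t)$ is non-increasing for the sign $+$ and non-decreasing for the sign $-$. Comparing $t=0$ with $t=1$ yields
\begin{equation}\label{sandwich}
\exp(-c)\,Eg(s)\leqslant g(s+1)\leqslant\exp(c)\,Eg(s),\qquad E:=\exp(A).
\end{equation}

Every $u\in W^P$ is reached from $e$ by a chain of Bruhat covers in $W^P$. By Theorem \ref{chevalley}, $(A^{\ell(u)})_{eu}>0$, and hence $E_{eu}>0$. So there is $C>0$ such that $E_{vu}\leqslant CE_{eu}$ for all $u$. Then $(Eg(s))_v\leqslant C(Eg(s))_e$, and \eqref{sandwich} gives $g_v(s+1)\leqslant C\exp(2c)F(s+1)$.
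\end{proof}

\section{Asymptotic functional equation}\label{sec-fe}
Let $\fm\subset\CC[\ft][\hslash]$ be the ideal of polynomials vanishing at the origin.

\begin{lemma}\label{seidel}
For $\xi\in2Q^\vee$, we have $\bS_\xi(1)-1\in\fm\cH$.
\end{lemma}
\begin{proof}
For $\eta\in Q^\vee$, $p\in\CC[\ft][\hslash]$ and $a\in\cH$, we have $\bS_\eta(pa)=p(h+\hslash\eta,\hslash)\,\bS_\eta(a)$. So $\bS_\eta$ preserves $\fm\cH$, and induces an operator $\ol{\bS}_\eta$ on $\cH/\fm\cH=H^\bullet(X)[s^{\pm1}]$.

The action of $N_G(T)$ on $X$ induces an action of $W$ on $\cH$ that preserves $\fm\cH$. It is given by $(wa)|_{wx}(wh,\hslash)=a|_x(h,\hslash)$, and this formula extends it to $\cK$. The action commutes with $M$, because the evaluation maps and the cotangent line in Definition \ref{Mdef} are $G$-equivariant. Since $\Phi_{wx}=w\Phi_x$, we have $w\cS_\eta w^{-1}=\cS_{w\eta}$, and hence $w\bS_\eta w^{-1}=\bS_{w\eta}$.

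As $G$ is connected, $W$ acts trivially on $H^\bullet(X)[s^{\pm1}]$. Therefore $\ol{\bS}_{w\eta}=\ol{\bS}_\eta$. Taking $\eta$ to be a coroot $\alpha^\vee$ and $w$ the corresponding reflection, we get
\[ \ol{\bS}_{2\alpha^\vee}=\ol{\bS}_{\alpha^\vee}\ol{\bS}_{\alpha^\vee}=\ol{\bS}_{\alpha^\vee}\ol{\bS}_{-\alpha^\vee}=\id .\]
The lemma follows, since the elements $2\alpha^\vee$ generate $2Q^\vee$.
\end{proof}

\begin{remark}
Lemma \ref{seidel} is an elementary instance of the homotopy invariance of Seidel's representation \cite{Seidel}. The interplay of shift operators with the Weyl group is developed for general Hamiltonian actions on closed monotone symplectic manifolds in \cite{GMP}.
\end{remark}

\begin{proposition}\label{fe}
If $h,h'\in\Omega$ and $h'-h\in2Q^\vee$, then
\[ \lim_{s\to+\infty}\frac{F(s,h')}{F(s,h)}=\frac{\Gamma_o(h')}{\Gamma_o(h)} .\]
\end{proposition}
\begin{proof}
Put $\xi:=h'-h$. The element $\bS_\xi(1)\in\cH$ has degree zero. By Lemma \ref{seidel}, it is a finite sum
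\[ \bS_\xi(1)=1+\sum_{j\geqslant1}\sum_{v\in W^P}p_{j,v}\,s^{-j-\ell(v)}\sigma_v ,\]
where $p_{j,v}\in\CC[\ft][\hslash]$ is homogeneous of degree $j$. Substitute this into $\cS_\xi(M(1))=M(\bS_\xi(1))$, restrict to $o$, set $\hslash=1$ and multiply by $s^{\kappa(h)}$. By $\Gamma(1+y)=y\Gamma(y)$, the product over $\alpha$ in Definition \ref{shiftdef} becomes $\Gamma_o(h)/\Gamma_o(h+\xi)$. We obtain
\[ \frac{\Gamma_o(h)}{\Gamma_o(h+\xi)}\,F(s,h+\xi)=F(s,h)+\sum_{j\geqslant1}\sum_{v\in W^P}p_{j,v}(h,1)\,s^{-j}g_v(s,h).\]
This is at first an identity of formal series with rational coefficients. For $h,h+\xi\in\Omega$, all the coefficients are regular and all the series converge, so it holds for every $s>0$. By Lemma \ref{harnack}, the double sum is $O(s^{-1}F(s,h))$. Now divide by $F(s,h)$.
\end{proof}

\section{Proof of Gamma conjecture I for flag varieties}\label{sec-final}
\begin{proof}[Proof of Theorem \ref{scalar}]
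We show that the convergence is locally uniform on $\Omega_\CC$. On $\Omega$, put $\gamma:=\log\Gamma_o$ and $\varphi_s:=\log F(s,-)-\gamma$. Proposition \ref{fe} says that
\begin{equation}\label{periodic}
\lim_{s\to+\infty}\big(\varphi_s(h')-\varphi_s(h)\big)=0\qquad\text{if }h,h'\in\Omega\text{ and }h'-h\in2Q^\vee .
\end{equation}

\textit{Rational points.} Let $h\in\Omega\cap\ft_\QQ$. Choose an integer $N\geqslant1$ with $Nh\in2Q^\vee$, and a strictly dominant $\xi_0\in2Q^\vee$. Let $\xi:=n\xi_0$, where the positive integer $n$ is so large that $\xi\pm Nh\in\Omega$. Every convex function $f$ on $\Omega$ satisfies
\[ \frac{f(\xi)-f(\xi-Nh)}{N}\leqslant f(\xi+h)-f(\xi)\leqslant\frac{f(\xi+Nh)-f(\xi)}{N}.\]
This applies to $f=\gamma$ and, by Lemma \ref{convex}(3), to $f=\log F(s,-)$. By \eqref{periodic}, the two outer terms for $\log F(s,-)$ converge to those for $\gamma$. Comparing the middle terms, we get
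\[ \limsup_{s\to+\infty}|\varphi_s(\xi+h)-\varphi_s(\xi)|\leqslant\frac{\gamma(\xi+Nh)-2\gamma(\xi)+\gamma(\xi-Nh)}{N}.\]
By \eqref{periodic} again, the left side equals $\limsup_{s\to+\infty}|\varphi_s(h)-\varphi_s(0)|$, which does not depend on $n$. The right side tends to $0$ as $n\to\infty$, because $\alpha(\xi)\to+\infty$ for every $\alpha\in\Phi$, and $(\log\Gamma)''(y)=\sum_{m\geqslant0}(y+m)^{-2}$ tends to $0$ as $y\to+\infty$. Hence $\varphi_s(h)-\varphi_s(0)\to0$. Since $\Gamma_o(0)=1$, this means that
\[ F_s(h):=\frac{F(s,h)}{F(s,0)}\longrightarrow\Gamma_o(h)\qquad\text{for all }h\in\Omega\cap\ft_\QQ .\]

\textit{Complex points.} Every point of $\Omega$ is interior to a simplex $\Delta\subset\Omega$ with rational vertices. If $\real h\in\Delta$, then by Lemma \ref{convex}(2) and (3), $|F_s(h)|$ is at most the largest value of $F_s$ at a vertex of $\Delta$. These values are continuous in $s$ and converge, so they are bounded for $s\geqslant1$. By Montel's theorem, $\{F_s\}_{s\geqslant1}$ is a normal family on $\Omega_\CC$. Any limit of it along a sequence $s\to+\infty$ agrees with $\Gamma_o$ on $\Omega\cap\ft_\QQ$, hence on $\Omega$ by continuity, and hence on $\Omega_\CC$ by the identity theorem. Therefore $F_s\to\Gamma_o$ locally uniformly on $\Omega_\CC$.
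\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Restriction to $o$ is an isomorphism from $H_G^\bullet(G/P)$ onto $H_P^\bullet(\pt)=\CC[\ft]^{W_P}$. Compose its inverse with the forgetful map to $H^\bullet(X)$. The result is a graded ring homomorphism, so it vanishes in degrees above $\dim X$ and extends to
\[ \chi:\CC[\![\ft]\!]^{W_P}\longrightarrow H^\bullet(X).\]
We apply $\chi$ to $W_P$-invariant holomorphic germs at $0\in\ft$ through their Taylor series. Since $TX$ is $G$-equivariant and has weights $\Phi$ at $o$, we have $\chi(\kappa)=c_1(X)$ and $\chi(\Gamma_o)=\widehat{\Gamma}_X$.

Write $F(s,h)=\sum_{k\geqslant0}s^{\kappa(h)+k}f_k(h)$, where $f_k$ is the $e$-component of $b_k$. By homogeneity, the coefficient of $s^k$ in $M(1)|_o$ is $\hslash^{-k}f_k(h/\hslash)$. Expanding in $\hslash^{-1}$ and comparing with Definition \ref{Mdef}, we find that for $k\geqslant1$ the Taylor series of $f_k$ at $0$ is
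\[ \sum_{c_1(X)\cdot d=k}\ \sum_{m\geqslant0}\big((\ev_2)_*\psi_2^m\big)\big|_o .\]
The classes $(\ev_2)_*\psi_2^m$ are $G$-equivariant, so $\chi$ sends their restrictions to the corresponding non-equivariant classes. The series for $F$ converges uniformly near $h=0$, so its Taylor coefficients can be computed term by term. By \eqref{Jdef}, we conclude that
\[ \chi(F(s,-))=J_X(s),\qquad F(s,0)=\langle[\pt],J_X(s)\rangle ,\]
the second equality being the degree zero part of the first.

Finally, $\chi$ depends on only finitely many Taylor coefficients, and those of $F_s$ converge to those of $\Gamma_o$ by Theorem \ref{scalar} and Cauchy's formula. Therefore
\[ \frac{J_X(s)}{\langle[\pt],J_X(s)\rangle}=\chi(F_s)\longrightarrow\chi(\Gamma_o)=\widehat{\Gamma}_X .\qedhere\]
\end{proof}

\begin{remark}
Gamma conjecture I is also formulated as the statement that $\widehat{\Gamma}_X$ gives the most rapidly decaying flat section of the quantum connection. Under Property $\mathcal{O}$, which holds for $G/P$ by \cite{CL}, the two formulations are equivalent \cite[Corollary 3.6.9]{GGI}. So that formulation follows as well.
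\end{remark}

\end{document}
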